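\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short derivation of the Stokes-Brinkman problem]{A short derivation of the Stokes-Brinkman problem in a perforated domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hillairet proved that the Stokes flow around $N$ translating spheres of radius about $a/N$ converges to the solution of a Stokes-Brinkman problem, provided the spheres are far apart at their own scale and do not concentrate at a mesoscopic scale. We give a short elementary proof, based on one explicit test field and on the Sobolev-Poincar\'e inequality in a cube. The proof also replaces the two original restrictions on the mesoscopic scale by a single weaker one, which is sharp.
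\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth bounded domain $\Omega\subset\R^3$. For each $N$ we are given velocities $v_1^N,\dots,v_N^N\in\R^3$ and holes $B_i^N=B(h_i^N,a^N)$ such that
\begin{equation}\label{A0}\tag{A0}
\text{the closed balls $\overline{B_1^N},\dots,\overline{B_N^N}$ are pairwise disjoint and contained in $\Omega$.}
\end{equation}
Let $u^N$ be the velocity field which solves
\begin{equation}\label{stokes}
\left\{
\begin{aligned}
-\Delta u^N+\nabla p^N=0,\quad \dv u^N&=0 &&\text{in } \Omega\setminus\textstyle\bigcup_i\overline{B_i^N},\\
u^N&=v_i^N &&\text{on } \partial B_i^N,\quad 1\leq i\leq N,\\
u^N&=0 &&\text{on } \partial\Omega .
\end{aligned}
\right.
\end{equation}
We extend it by $v_i^N$ inside $B_i^N$, so that $u^N\in H^1_0(\Omega)$. The question is to find the limit of $u^N$ as $N\to\infty$.

\medskip

When $a^N$ is of order $1/N$, the holes produce a friction term in the limit. For periodic holes at rest this was shown by Allaire \cite{Allaire}, after the work of Cioranescu and Murat \cite{CM} on the Laplace equation. Desvillettes, Golse and Ricci \cite{DGR} treated moving holes whose mutual distances are at least of order $N^{-1/3}$. Hillairet \cite{Hil} allowed much smaller distances, and his theorem is the subject of this paper. For random configurations we refer to \cite{CH,GH,HJ}.

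\medskip

The hypotheses of \cite{Hil} are the following. The first three concern the energy and the macroscopic distribution of the holes:
\begin{gather}
\sup_N\ \frac1N\sum_{i=1}^N|v_i^N|^2<\infty, \label{A1}\tag{A1}\\
\frac1N\sum_{i=1}^N\delta_{h_i^N}\rightharpoonup\rho(x)\,{\rm d}x\quad\text{as measures,} \label{A2}\tag{A2}\\
\frac1N\sum_{i=1}^Nv_i^N\delta_{h_i^N}\rightharpoonup j(x)\,{\rm d}x\quad\text{as measures.} \label{A3}\tag{A3}
\end{gather}
Next, let $d^N_{min}$ be the smallest of the numbers $|h_i^N-h_k^N|$, $i\neq k$, and ${\rm dist}(h_i^N,\partial\Omega)$. The size and the separation of the holes obey
\begin{equation}\label{A4}\tag{A4}
Na^N\to a>0,\qquad Nd^N_{min}\to\infty .
\end{equation}
Finally, there are lengths $\lambda^N>0$ at which the centers do not concentrate,
\begin{equation}\label{A5}\tag{A5}
\sup_N\ \sup_{x\in\Omega}\ \frac{\#\{i:\ |h_i^N-x|\leq\lambda^N\}}{N(\lambda^N)^3}<\infty,
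\end{equation}
and which are not too large:
\begin{equation}\label{A6}\tag{A6}
\sup_N\ \lambda^N(d^N_{min})^{-1/3}<\infty,\qquad N^{1/6}\lambda^N\to0 .
\end{equation}
In place of \eqref{A6} we shall only use
\begin{equation}\label{A6p}\tag{A6$'$}
\eta^N:=\frac{\lambda^N}{N^{1/6}(d^N_{min})^{1/2}}\to0 .
\end{equation}
Since $\eta^N=\lambda^N(d^N_{min})^{-1/3}(Nd^N_{min})^{-1/6}$, this follows from \eqref{A4} and the first half of \eqref{A6}.

\begin{theorem}\label{thm_main}
Suppose that \eqref{A0}--\eqref{A5} hold with $\rho\in L^\infty(\Omega)$ and $j\in L^2(\Omega)$. Suppose also \eqref{A6}, or merely \eqref{A6p}. Then $u^N$ converges weakly in $H^1_0(\Omega)$ to the unique $\bar u\in H^1_0(\Omega)$ which satisfies, for some $\bar p\in L^2(\Omega)$,
\begin{equation}\label{SB}
-\Delta\bar u+\nabla\bar p=6\pi a\,(j-\rho\bar u),\qquad \dv\bar u=0\qquad\text{in }\Omega .
\end{equation}
\end{theorem}

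Under \eqref{A6} this is \cite[Theorem 1]{Hil}. It is left open in \cite[Section 6]{Hil} whether the condition $N^{1/6}\lambda^N\to0$ is needed, and Theorem \ref{thm_main} shows that it is not. The same section of \cite{Hil} gives a counter-example with $\eta^N\to\infty$. We check at the end of this paper that boundedness of $\eta^N$ is not sufficient either.

The proof in \cite{Hil} handles the holes by groups. It solves a Stokes problem in each perforated cube of a well-chosen covering, removes the holes that are close to the faces, and estimates the cost of this removal by the method of reflections. A much shorter route to the Brinkman term was found by G\'erard-Varet \cite{GV}. He works in the whole space under different hypotheses, one of which is a mean-square convergence for sums of Oseen tensors over the holes. His argument uses a Bogovskii operator on the perforated domain, pressure estimates and the $L^p$ theory of the Stokes system. The proof below uses none of these tools. It solves no auxiliary boundary value problem and estimates no interaction between holes.

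\subsection{Outline of the proof}
We follow the method of oscillating test functions of \cite{CM,Allaire}. Given a divergence-free test field $w$, we remove its values on each hole with a field supported within distance $d^N_{min}/2$ of the center. These fields have disjoint supports. Two observations then give the theorem.

First, the flow around one sphere is the electrostatic potential of the sphere times $3/2$ its velocity, up to a gradient. This structure survives when the flow is truncated through its vector potential. Gradients are orthogonal to $u^N$, so Green's formula for the scalar Laplacian gives
\[
\int_\Omega\nabla u^N:\nabla w=6\pi Na^N\Big[\frac1N\sum_i w(h_i^N)\cdot v_i^N-\int_\Omega\sigma^N\cdot u^N\Big]+O(1/N),
\]
where $\sigma^N$ is the measure $\frac1N\sum_iw(h_i^N)\delta_{h_i^N}$ smeared at scale $d^N_{min}$.

Second, $\sigma^N$ may be very large, but by \eqref{A5} its averages on cubes of width $\lambda^N$ are bounded. By the Sobolev-Poincar\'e inequality, replacing $u^N$ by its averages on these cubes costs $O(\eta^N)$. Hence we can pass to the limit in $\int\sigma^N\cdot u^N$.

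Both steps have antecedents. Writing Stokes' solution through a radial potential is classical \cite[\S20]{LL}, and truncated vector potentials serve in \cite{Hil} to bound the energy. An exact Stokes law like \eqref{law} below, with a matrix-valued weight on an annulus, is due to H\"ofer and Schubert \cite[Lemma 5.1]{HS}; see also \cite[Proposition 2.1]{HMS}. We obtain a version with a scalar weight directly. Comparing smeared empirical measures with mesoscopic averages by Poincar\'e inequalities is a device used for random holes by Giunti \cite{Giunti} and by H\"ofer and H\"ubner-Rosenau \cite{HH}, who also truncate their correctors below the distance to the nearest hole. Our contribution is to put these two ideas in an elementary form in which they give the whole of Theorem \ref{thm_main}.

\subsection{Notations}
Balls and distances are Euclidean. (The hypotheses are unchanged if the distance to $\partial\Omega$ is measured in another norm.) Elements of $H^1_0(\Omega)$ are extended by zero to $\R^3$. Integrals and norms are over $\R^3$ when no set is indicated. We let
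\[
V=\{z\in H^1_0(\Omega;\R^3):\ \dv z=0\}.
\]
We fix a smooth function $\chi$ on $[0,\infty)$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. The notation $A\lesssim B$ means $A\leq CB$. In Section \ref{sec_one} the constant $C$ is absolute. Later it may depend on $\Omega$, on the bounds in the hypotheses and on the test field $w$, but never on $N$.

\subsection{Outline of the paper}
Section \ref{sec_one} constructs the field attached to one hole. Theorem \ref{thm_main} is proved in Sections \ref{sec_plan}--\ref{sec_limit}. Section \ref{sec_ex}, which is not needed for the proof, discusses the sharpness of \eqref{A6p}. Two textbook results are stated in the appendix.

\section{Analysis of the flow around one hole}\label{sec_one}

The following lemma contains all that we need to know about Stokes flows.

\begin{lemma}\label{lem_W}
Let $0<\varepsilon<r$. There is a scalar function $g$, vanishing outside $B(0,2r)$, with
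\begin{equation}\label{g}
\int g=1,\qquad |g|\lesssim r^{-3},
\end{equation}
and for each $e\in\R^3$ there is a divergence-free field $W[e]\in H^1(\R^3)$, such that:
\begin{itemize}
\item[i)] $W[e]=e$ on $B(0,\varepsilon)$, $W[e]=0$ outside $B(0,2r)$, and $\|\nabla W[e]\|_{L^2}^2\lesssim\varepsilon|e|^2$;
\item[ii)] if $u\in H^1(\R^3)$ is divergence-free and equals a constant $v$ on $B(0,\varepsilon)$, then
\begin{equation}\label{law}
\int\nabla u:\nabla W[e]=6\pi\varepsilon\; e\cdot\Big(v-\int g\,u\Big).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Write $s=|x|$ and set
\[
W[e]=\frac12\nabla\times\big(m(s)\,e\times x\big),\qquad
m(s)=\begin{cases}
1,& s\leq\varepsilon,\\[2pt]
\chi\Big(\dfrac sr\Big)\Big(\dfrac{3\varepsilon}{2s}-\dfrac{\varepsilon^3}{2s^3}\Big),& s\geq\varepsilon .
\end{cases}
\]
Without the factor $\chi$ this would be Stokes' solution. The function $m$ is $C^1$ across $s=\varepsilon$, and
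\begin{equation}\label{m}
|m^{(k)}(s)|\lesssim\varepsilon s^{-k-1}\qquad\text{for } s>\varepsilon,\quad 0\leq k\leq3 .
\end{equation}
Thus $W[e]$ is Lipschitz and divergence-free. It equals $e$ for $s\leq\varepsilon$, vanishes for $s\geq2r$, and satisfies $|\nabla W[e]|\lesssim\varepsilon|e|s^{-2}$ for $s>\varepsilon$. This gives i).

For ii), let $q=m(s)\,e\cdot x$. We have
\[
2W[e]=(2m+sm')\,e-\frac{m'}{s}(e\cdot x)\,x,\qquad \nabla q=m\,e+\frac{m'}{s}(e\cdot x)\,x .
\]
Adding these identities, we find
\begin{equation}\label{split}
W[e]=\frac32\,f\,e-\frac12\nabla q,\qquad\text{where } f=m+\frac{s\,m'}{3}.
\end{equation}
On $B(0,r)$ the formula for $m$ gives $f=\min(1,\varepsilon/s)$. Moreover $f$ is smooth for $s>\varepsilon$ and vanishes for $s\geq2r$. Therefore, in the sense of distributions,
\begin{equation}\label{lap}
-\Delta f=4\pi\varepsilon\,(\mu-g),\qquad g:=\frac{\Delta f}{4\pi\varepsilon}\,\mathbf 1_{\{r<s<2r\}},
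\end{equation}
where $\mu$ is the uniform probability measure on $\partial B(0,\varepsilon)$. The bound on $g$ follows from \eqref{m}. Since $f$ has compact support, we may test \eqref{lap} with the constant $1$, which gives $\int g=1$.

Finally $q\in H^2(\R^3)$, so that $\int\nabla u:\nabla\nabla q=\int\dv u\,\Delta q=0$. By \eqref{split} and \eqref{lap},
\[
\int\nabla u:\nabla W[e]=\frac32\int\nabla(e\cdot u)\cdot\nabla f=6\pi\varepsilon\; e\cdot\Big(v-\int g\,u\Big).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm_main} -- Energy bound and plan}\label{sec_plan}

We drop the index $N$ from $h_i^N$, $v_i^N$, $B_i^N$ and $\lambda^N$. The weak form of \eqref{stokes} says that $u^N\in V$, that $u^N=v_i$ on $B_i$, and that
\begin{equation}\label{weak}
\int\nabla u^N:\nabla\varphi=0\qquad\text{for every $\varphi\in V$ which vanishes on all the $B_i$.}
\end{equation}
We apply Lemma \ref{lem_W} with
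\[
\varepsilon=a^N,\qquad r=d^N_{min}/4 .
\]
By \eqref{A4} we have $\varepsilon<r$ for large $N$, and we only consider such $N$. The balls $B(h_i,2r)$ are disjoint and compactly contained in $\Omega$.

\begin{lemma}\label{lem_bound}
The sequence $(u^N)$ is bounded in $H^1_0(\Omega)$.
\end{lemma}

\begin{proof}
The field $z=\sum_iW[v_i](\cdot-h_i)$ belongs to $V$ and equals $v_i$ on $B_i$. We take $\varphi=u^N-z$ in \eqref{weak} and use the Cauchy-Schwarz inequality, then \eqref{A1} and \eqref{A4}:
\[
\|\nabla u^N\|_{L^2}^2\leq\|\nabla z\|_{L^2}^2\lesssim a^N\sum_i|v_i|^2\lesssim1 .\qedhere
\]
\end{proof}

Let $\bar u\in V$ be a weak cluster point of $(u^N)$. It is enough to prove that
\begin{equation}\label{goal}
\int_\Omega\nabla\bar u:\nabla w=6\pi a\int_\Omega(j-\rho\bar u)\cdot w\qquad\text{for all divergence-free } w\in C_c^\infty(\Omega).
\end{equation}
Indeed, by Lemma \ref{lem_V}, this identity is equivalent to \eqref{SB} and extends to all $w\in V$. The difference $z$ of two solutions in $V$ then satisfies $\int|\nabla z|^2+6\pi a\int\rho|z|^2=0$, so $z=0$ because $\rho\geq0$. Hence the cluster point is unique and the whole sequence converges.

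In the next two sections we fix $w$ as in \eqref{goal}, and we work along a subsequence for which $u^N\rightharpoonup\bar u$ in $H^1_0(\Omega)$. By Rellich's theorem, $u^N\to\bar u$ in $L^1(\Omega)$.

\section{Proof of Theorem \ref{thm_main} -- An identity for finite $N$}\label{sec_finite}

With the weight $g$ of Lemma \ref{lem_W}, define
\[
\sigma^N=\frac1N\sum_{i=1}^N w(h_i)\,g(\cdot-h_i).
\]

\begin{proposition}\label{prop_finite}
As $N\to\infty$,
\begin{equation}\label{identity}
\int\nabla u^N:\nabla w=6\pi Na^N\Big[\frac1N\sum_{i=1}^Nw(h_i)\cdot v_i-\int\sigma^N\cdot u^N\Big]+O\Big(\frac1N\Big).
\end{equation}
\end{proposition}

\begin{proof}
We first make $w$ constant on each hole. Since $w$ is smooth and divergence-free on $\R^3$, we have $w=\nabla\times\psi$ with the smooth potential $\psi(x)=\int_0^1t\,w(tx)\times x\,{\rm d}t$. Let $\psi_i$ be $\psi$ minus its first-order Taylor polynomial at $h_i$. Then $\nabla\times\psi_i=w-w(h_i)$, and $|\nabla^k\psi_i|\lesssim\varepsilon^{2-k}$ on $B(h_i,2\varepsilon)$ for $k=0,1,2$. The field
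\[
R=\sum_{i=1}^N\nabla\times\Big(\chi\Big(\frac{|x-h_i|}{\varepsilon}\Big)\psi_i\Big)\in V
\]
thus equals $w-w(h_i)$ on $B_i$, satisfies $|\nabla R|\lesssim1$, and vanishes outside the disjoint balls $B(h_i,2\varepsilon)$. In particular $\|\nabla R\|_{L^2}\lesssim(N\varepsilon^3)^{1/2}\lesssim1/N$.

Now $\varphi=w-R-\sum_iW[w(h_i)](\cdot-h_i)$ belongs to $V$ and vanishes on every hole. By \eqref{weak},
\[
\int\nabla u^N:\nabla w=\sum_{i=1}^N\int\nabla u^N:\nabla W[w(h_i)](\cdot-h_i)+\int\nabla u^N:\nabla R .
\]
The last integral is $O(1/N)$ by Lemma \ref{lem_bound}. Applying \eqref{law} to each term of the sum gives \eqref{identity}.
\end{proof}

\section{Proof of Theorem \ref{thm_main} -- The limit $N\to\infty$}\label{sec_limit}

It remains to find the limit of $\int\sigma^N\cdot u^N$. Assumption \eqref{A5} enters only through the next estimate.

\begin{lemma}\label{lem_sigma}
For every $z\in H^1_0(\Omega;\R^3)$, with a constant independent of $z$ and $N$,
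\[
\Big|\int\sigma^N\cdot z\Big|\lesssim\|z\|_{L^1}+\eta^N\|\nabla z\|_{L^2}.
\]
\end{lemma}

\begin{proof}
The balls $B(h_i,2r)$ are disjoint subsets of $\Omega$, so $Nr^3\lesssim1$. Taking $x=h_1$ in \eqref{A5} gives $1\lesssim N\lambda^3$. Since $\lambda(Nr^3)^{-1/6}=2\eta^N$, we obtain
\begin{equation}\label{scales}
r\lesssim\lambda\lesssim\eta^N\to0 .
\end{equation}

Tile $\R^3$ by any grid of cubes $T$ of width $\lambda$, and keep the $O(\lambda^{-3})$ cubes which meet $\Omega$. By \eqref{scales}, the $2r$-neighborhood of $T$ is covered by $O(1)$ sets of diameter at most $\lambda$. If such a set contains a center $h_i$, it lies in $\overline{B(h_i,\lambda)}$. So \eqref{A5} shows that $O(N\lambda^3)$ of the balls $B(h_i,2r)$ meet $T$. As these balls are disjoint, \eqref{g} yields
\[
\|\sigma^N\|_{L^1(T)}\lesssim\lambda^3,\qquad\|\sigma^N\|_{L^\infty}\lesssim\frac1{Nr^3},
\]
and therefore
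\[
\|\sigma^N\|_{L^{6/5}(T)}\leq\|\sigma^N\|_{L^1(T)}^{5/6}\|\sigma^N\|_{L^\infty}^{1/6}\lesssim\frac{\lambda^{5/2}}{(Nr^3)^{1/6}}=2\eta^N\lambda^{3/2}.
\]
Let $z_T$ be the mean of $z$ on $T$. By H\"older's inequality and the Sobolev-Poincar\'e inequality (Lemma \ref{lem_SP}),
\begin{align*}
\Big|\int_T\sigma^N\cdot z\Big|&\leq\|\sigma^N\|_{L^1(T)}|z_T|+\|\sigma^N\|_{L^{6/5}(T)}\|z-z_T\|_{L^6(T)}\\
&\lesssim\|z\|_{L^1(T)}+\eta^N\lambda^{3/2}\|\nabla z\|_{L^2(T)} .
\end{align*}
We sum over the $O(\lambda^{-3})$ cubes and conclude by the Cauchy-Schwarz inequality.
\end{proof}

We can now finish the proof of Theorem \ref{thm_main}. Fix $\phi\in C_c^\infty(\Omega;\R^3)$. By \eqref{g}, \eqref{scales} and \eqref{A2},
\[
\int\sigma^N\cdot\phi=\frac1N\sum_{i=1}^Nw(h_i)\cdot\phi(h_i)+O\big(r\|\nabla\phi\|_{L^\infty}\big)\longrightarrow\int_\Omega\rho\,w\cdot\phi .
\]
Apply Lemma \ref{lem_sigma} to $z=u^N-\phi$, which is bounded in $H^1_0(\Omega)$ and converges in $L^1(\Omega)$. Since $\eta^N\to0$, we get
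\[
\limsup_{N\to\infty}\Big|\int\sigma^N\cdot u^N-\int_\Omega\rho\,w\cdot\phi\Big|\lesssim\|\bar u-\phi\|_{L^1},
\]
with a constant independent of $\phi$. As $\rho w$ is bounded, letting $\phi\to\bar u$ in $L^1(\Omega)$ gives
\[
\int\sigma^N\cdot u^N\longrightarrow\int_\Omega\rho\,\bar u\cdot w .
\]
We also have $\frac1N\sum_iw(h_i)\cdot v_i\to\int_\Omega j\cdot w$ by \eqref{A3}, and $Na^N\to a$ by \eqref{A4}. The limit of \eqref{identity} is therefore \eqref{goal}, and Theorem \ref{thm_main} is proved. \qed

\section{A counter-example at the threshold}\label{sec_ex}

We use the clustered configurations of \cite[Section 6.2]{Hil}, with the parameters chosen so that $\eta^N$ is constant.

\begin{proposition}
There are data, defined for $N=n^6$ with $n$ large, which satisfy \eqref{A0}--\eqref{A5} with bounded $\rho$ and $j$ and with $\eta^N$ constant, and for which $u^N$ does not converge weakly to the solution of \eqref{SB}.
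\end{proposition}

\begin{proof}
Let $\Omega$ contain $Q=[0,1]^3$. Fix a unit vector $e$ and $\kappa\in(0,1)$. Divide $Q$ into $n^3$ cubes of width $1/n$, with centers $x_k$. In each cube place $n^3$ holes, on an $n\times n\times n$ grid of step $\kappa n^{-4}$ centered at $x_k$. Take $a^N=1/N$, $v_i^N=e$ and $\lambda^N=1/n$. For large $n$ we have $d^N_{min}=\kappa n^{-4}$ and $\eta^N=\kappa^{-1/2}$, and \eqref{A0}--\eqref{A5} hold with $a=1$, $\rho=\mathbf 1_Q$ and $j=\mathbf 1_Q\,e$. The solution $\bar u$ of \eqref{SB} does not depend on $\kappa$. It is not zero, because $\nabla\times j\neq0$ in $\mathcal D'(\Omega)$.

For large $n$, the holes of the $k$-th cube lie in $B(x_k,\kappa n^{-3})$. Use Lemma \ref{lem_W} with $\varepsilon=\kappa n^{-3}$ and $r=1/(4n)$. The field $z=\sum_kW[e](\cdot-x_k)\in V$ equals $e$ on every hole. As in Lemma \ref{lem_bound},
\[
\|\nabla u^N\|_{L^2}^2\leq\|\nabla z\|_{L^2}^2\leq Cn^3\varepsilon=C\kappa
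\]
with an absolute constant $C$. If $C\kappa<\|\nabla\bar u\|_{L^2}^2$, weak lower semicontinuity of the norm rules out $u^N\rightharpoonup\bar u$.
\end{proof}

\appendix

\section{Two classical lemmas}

The first is the Sobolev-Poincar\'e inequality. Its two sides scale in the same way in $\R^3$, so the constant of the unit cube works for all cubes.

\begin{lemma}\label{lem_SP}
There is an absolute constant $C$ such that $\|z-z_T\|_{L^6(T)}\leq C\|\nabla z\|_{L^2(T)}$ for every cube $T\subset\R^3$ and every $z\in H^1(T)$ with mean $z_T$.
\end{lemma}

The second serves only to pass between \eqref{SB} and its weak form; see \cite[Chapter I, \S1]{Temam}.

\begin{lemma}\label{lem_V}
Let $\Omega$ be a bounded Lipschitz domain. The divergence-free fields of $C_c^\infty(\Omega;\R^3)$ are dense in $V$. An element of $H^{-1}(\Omega;\R^3)$ vanishes on all these fields if and only if it is the gradient of a function in $L^2(\Omega)$.
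\end{lemma}

\end{document}
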